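\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On the structure of minimal diagrams of prime links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a pattern theorem for the minimal diagrams of arbitrary prime links. If a tangle diagram occurs twice in one minimal diagram of one prime link, then all but exponentially few prime links have a minimal diagram in which it occurs linearly often. If one prime link has nine copies of it in every minimal diagram, then almost every prime link has linearly many copies in every minimal diagram. The earlier theorem of this kind, due to Chapman, concerns alternating knots and rests on the flyping theorem. Our proof needs no classification of minimal diagrams. We deduce the analogues for links of two conjectures of Millett and Jablan, and that knots are exponentially rare among prime links.
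\end{abstract}

\maketitle

The flyping theorem of Menasco and Thistlethwaite~\cite{MT} describes all the minimal diagrams of a prime alternating link. From it Sundberg and Thistlethwaite~\cite{ST} found the growth rate $(101+\sqrt{21001})/40=6.14\ldots$ of the number of such links, and Thistlethwaite~\cite{Th} showed that they form an exponentially small part of all prime links. Chapman~\cite{Ch} proved the corresponding rarity theorem for knots. His tool was a pattern theorem in the sense of Kesten~\cite{Ke}: a suitable alternating tangle appears linearly often in every minimal diagram of almost every prime alternating knot.

These results say that a typical link is not alternating, and so they leave its minimal diagrams undescribed. Chapman points to classes without a flyping theorem as the next case. In such a class one has no simple way to tell whether two diagrams represent the same type, or whether a diagram is minimal. Indeed, computing the crossing number of a link is NP-hard~\cite{dMSS}. We show that the local structure of minimal diagrams can nevertheless be determined for the class of all prime links. A \emph{pattern} will mean a connected tangle diagram with any number of endpoints.

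\begin{theorem}\label{thm:pattern}
Let $\mathcal T$ be a set of patterns.
\begin{enumerate}
\item[(a)] Suppose that some minimal diagram of some prime link contains two disjoint copies of members of $\mathcal T$. Then there is $\varepsilon>0$ such that all but exponentially few prime links with $n$ crossings have a minimal diagram containing $\varepsilon n$ disjoint copies of members of $\mathcal T$.
\item[(b)] Suppose that every minimal diagram of some prime link contains nine disjoint copies of members of $\mathcal T$. Then there is $\varepsilon>0$ such that, for all but exponentially few prime links with $n$ crossings, \emph{every} minimal diagram contains $\varepsilon n$ disjoint copies of members of $\mathcal T$.
\end{enumerate}
\end{theorem}

Both hypotheses are plainly necessary, so the theorem characterizes the patterns which are typical and those which are typically unavoidable. Part (b) will follow from a statement about sublinks.

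\begin{theorem}\label{thm:sublink}
Let $J$ be a prime knot or link. There is $\varepsilon>0$ such that, for all but exponentially few prime links with $n$ crossings, every minimal diagram contains $\varepsilon n$ disjoint sublinks of type $J$, each drawn as a minimal diagram of $J$ and crossed exactly eight times by the other components.
\end{theorem}

The closest earlier work on arbitrary link types is that of Malyutin~\cite{Ma} and of Belousov and Malyutin~\cite{BM}. By making one local insertion, they show that the proportion of satellites does not tend to zero. Our nondegenerate crossings are a variant of their insoluble crossings. The use of linking numbers and parallel copies to force the shape of a minimal diagram is found in de Mesmay, Schaefer and Sedgwick~\cite{dMSS}, for specially built links. We also use planar separators~\cite{Mi}, and a counting argument modelled on dictionary compression~\cite{ZL}.

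The proof has three steps. First, a link with few topologically distinct places has a short description, so a typical link has many. Second, inserting copies of $J$ at these places shows that a typical link already contains many, each accompanied by a bundle of parallel rings. Third, a bundle which is drawn wastefully can be thinned at a large saving of crossings, so few bundles are drawn wastefully in any minimal diagram. The others force their copies of $J$ to be drawn minimally.

The last step deletes components. We therefore obtain no pattern theorem for the minimal diagrams of knots alone, and the conjectures of Millett and Jablan~\cite{Mil}, which concern knots, remain open in their original form.

\section{Definitions}

Links are unoriented and unordered, and are taken up to isotopy in the oriented sphere $S^3$. Knots count as links. All homeomorphisms preserve the orientation of $S^3$. Identifying mirror images would change our counts by at most a factor of two. We say that two components \emph{link} if their linking number is not zero.

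A ball is \emph{trivial} for $L$ if it meets $L$ in nothing or in one unknotted arc. A link other than the unknot is \emph{prime} if every sphere meeting it transversely in at most two points bounds a trivial ball. In particular prime links are nonsplit. We often use the fact that a single arc cut from an unknot by a ball is unknotted.

Write $c(L)$ for the crossing number. Let $p_n$ and $P_n$ be the numbers of prime links with $c(L)=n$ and $c(L)\le n$. A property holds for \emph{all but exponentially few} prime links with $n$ crossings if it fails for $O(d^np_n)$ of them, where $d<1$. The letter $C$ denotes absolute constants, which may change from line to line. There are at most $C^m$ planar maps with $m$ edges~\cite{Tu}, so $P_n\le C^n$.

Diagrams lie in an equatorial sphere $S^2\subset S^3$. A \emph{disc} $\Delta$ of a diagram $D$ is a disc in $S^2$ whose boundary is transverse to $D$ and misses the crossings. It is a \emph{copy} of a pattern if $\Delta\cap D$ is that pattern. The \emph{boundary points} of $\Delta$ are the points of $\partial\Delta\cap D$. Let $B_\Delta$ be a ball, symmetric about $S^2$, which meets $S^2$ in $\Delta$. For discs with disjoint boundaries we choose balls with disjoint boundaries.

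A disc is \emph{based} if one boundary point is chosen. This identifies $\partial B_\Delta$, up to isotopy, with a standard sphere having marked points on its equator. Two based discs in a diagram of $L$ are \emph{equivalent} if a homeomorphism of $(S^3,L)$ carries one ball to the other and respects these identifications.

The \emph{fundamental quandle} of an oriented link consists of the homotopy classes of paths in its exterior from a base point to the boundary. It has a Wirtinger presentation with one generator for each edge of a diagram, and it determines a nonsplit link up to mirror image~\cite{Jo,Mat,FR}. Call a ball $B$ \emph{degenerate} if all such paths which start at a common point and stay in $B$ are homotopic in the exterior of $L$. This property does not depend on orientations and is preserved by homeomorphisms of $(S^3,L)$. Any ball inside a trivial ball is degenerate.

A disc $\Delta$ is degenerate if $B_\Delta$ is, that is, if all edges meeting $\Delta$ represent the same element of the quandle. A crossing is degenerate if a small disc about it is. Every diagram of a prime link has a nondegenerate crossing, since otherwise its quandle would be that of the unknot. A disc in such a diagram is \emph{admissible} if neither it nor its complement is degenerate. By primality, an admissible disc has at least four boundary points.

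We also regard a link as the singular set of an orbifold with cone angle $\pi$. A nontrivial link is prime exactly when this orbifold is irreducible. \emph{Incompressible} is meant in the orbifold sense, so a compressing disc may meet the link once.

Let $U$ be the quotient of the figure-eight knot exterior by a strong inversion. It is a ball containing two arcs, and its double branched cover is hyperbolic. Thus $U$ is irreducible, has incompressible boundary, and has finitely many self-homeomorphisms up to isotopy. Identify $\partial U$ with the boundary of a small ball about a crossing, so that the same pairs of endpoints are joined. After adding full twists to this identification, we may assume that replacing a crossing by $U$ changes no linking number.

A \emph{$U$-ball} in a prime link is a ball homeomorphic to $U$ as a pair, with incompressible boundary. Such balls are pieces of the characteristic toric splitting of Bonahon and Siebenmann~\cite{BS} (see also~\cite[Chapter 3]{BMP}). We use their theorem in this form:
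\begin{quote}
A prime link has a finite \emph{canonical family} of disjoint $U$-balls. Every collection of disjoint $U$-balls is isotopic to a subfamily, and every incompressible torus can be isotoped off the family.
\end{quote}

\section{Results}

\subsection{Frames and the growth rate}

We begin with a way of recording discs of a diagram in the type of a link. The \emph{frame} of a based disc $\Delta$ consists of two new components: the circle $F=\partial\Delta$ and a parallel circle $F'$ just outside it, both drawn over the diagram. About each new crossing take a small ball, called a \emph{marker}. Identify it with the standard crossing ball using the vertical direction and the direction of $\partial\Delta$. Given several discs with disjoint boundaries, let $L^+$ be $L$ together with their frames. Let $L^\sharp$ be obtained from $L^+$ by replacing each marker with $U$.

\begin{lemma}\label{lem:frame}
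Let $\Delta_1,\dots,\Delta_j$ be based discs with disjoint boundaries in a diagram $D$ of a link $L$. Suppose that each has at least four boundary points, and let $\beta$ be the total number of boundary points. Assume:
\begin{quote}
$(*)$ Every sphere which misses all the $\partial B_{\Delta_i}$ and meets $L$ in at most two points bounds a trivial ball which misses all the $\partial B_{\Delta_i}$.
\end{quote}
Then the following hold.
\begin{enumerate}
\item The link $L^\sharp$ is prime, and has a diagram with at most $C\beta$ more crossings than $D$. The frame circles link nothing, and the other linking numbers are those of $L$.
\item Given $L^\sharp$ and its pairs of frame circles, there are at most $e^{C\beta}$ possibilities, up to homeomorphism, for $L$ together with the set of balls $B_{\Delta_i}$ and their boundary identifications.
\item Every incompressible torus for $L^\sharp$ can be isotoped off the markers and the spheres $\partial B_{\Delta_i}$.
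\end{enumerate}
\end{lemma}

\begin{proof}
Take $\partial B_{\Delta_i}$ to contain $F_i$, and take a parallel sphere containing $F_i'$. Each of these spheres is the union of a thin annulus, running along its circle and through the markers on it, and two discs disjoint from $L^+$. We call these discs \emph{caps}.

\emph{Step 1.} Let $S$ be a sphere which misses the markers and meets $L^+$ in at most two points. We claim that $S$ bounds a ball which is trivial for $L^+$ and contains no marker.

The markers of one frame and the edges between them form a prism graph, which cannot be disconnected by cutting two edges. So they all lie on one side of $S$. Moreover $S$ meets at most one component, so it misses a circle of each frame. Let $\Sigma_i$ be the sphere through that circle. Then $S$ meets the $\Sigma_i$ only in their caps, and we induct on the number of curves of intersection.

Surgery along an innermost disc in a cap gives two spheres. One of them misses $L^+$, and by induction it bounds an empty ball. Hence $S$ is isotopic to the other, or lies in an empty ball, and the claim follows by induction. If there are no curves, $(*)$ gives a ball which is trivial for $L$ and misses the $\Sigma_i$. It contains no marker, and therefore no whole frame circle. If it meets a frame circle, then it misses $L$ and contains just one arc of an unknot. This proves the claim.

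\emph{Step 2.} By Step 1 the orbifold outside the markers is irreducible. Suppose that the boundary of a marker had a compressing disc there. By parity the disc misses the link. Together with half of the marker's boundary it forms a sphere meeting $L^+$ twice. By Step 1 some edge would then join the marker to itself, and there is no such edge.

Gluing irreducible orbifolds along incompressible boundary components gives an irreducible orbifold in which those components remain incompressible. So $L^\sharp$ is prime and the markers are $U$-balls. The rest of (1) holds by construction. For (3), move the torus off the markers. It then meets the spheres only in their caps, and incompressibility lets us remove those curves, innermost first.

\emph{Step 3.} Choose the canonical family to contain the markers. We show that no other member $B$ meets a frame circle. Otherwise, let $E$ be the disc bounded by that circle in the upper half of its sphere, with the parts inside markers removed. The interior of $E$ misses the link. Remove the closed curves of $E\cap\partial B$, using incompressibility. Then a component of $E\cap B$ is a disc containing one or both arcs of $B$ in its boundary.

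Its preimage in the figure-eight exterior is a disc or an annulus with essential boundary, whose two sides are exchanged by the involution. There is no such disc. Such an annulus would be boundary parallel, hence parallel to the boundary on both sides, making the exterior a solid torus. This is a contradiction.

\emph{Step 4.} The frame circles thus determine the markers. Up to isotopy there are at most $e^{C\beta}$ ways to choose the boundary identifications of the markers, the inner circle of each frame, and a base marker on it. These choices determine $L^+$ with its markers. It remains to show that they determine the balls.

Let $h$ be a homeomorphism between two such links which respects all these data. Regard $L^+$ as a graph whose vertices are the markers, and arrange that $h$ carries a regular neighborhood of one graph to that of the other. Let $A$ and $A'$ be the thin annuli along corresponding inner circles. Then $h(A)$ and $A'$ agree in the markers, and differ by an integer number $t_e$ of twists along each edge $e$ of the circle.

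The upper boundary curves of $h(A)$ and $A'$ both bound caps in the exterior of the graph. So $\sum_e t_e\mu_e$ is null-homologous there, where $\mu_e$ is the meridian of $e$. Each $e$ lies on a quadrilateral of the prism containing no other edge of the inner circle. Taking linking numbers with this cycle gives $t_e=0$. We may therefore assume $h(A)=A'$. The exterior of the graph is irreducible by Step 1, so a further isotopy carries caps to caps. Now $h$ carries the balls to the balls and respects their boundary identifications. This proves (2).
\end{proof}

We use the lemma in two situations.
\begin{itemize}
\item \emph{The link is prime and the discs are admissible.} A trivial ball containing $\partial B_{\Delta_i}$ would contain one of its sides, making that side degenerate. So $(*)$ holds.
\item \emph{There is one circle, and each side is either a set of crossingless arcs or an admissible disc taken from a diagram of some prime link.} On a crossingless side $(*)$ is clear. On the other kind of side it follows from the first case, applied to the link from which the disc was taken.
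\end{itemize}

\begin{proposition}\label{prop:growth}
The limit $\lambda=\lim P_n^{1/n}$ exists. Moreover $\lambda>6$ and $P_n\le Cn^2\lambda^n$.
\end{proposition}

\begin{proof}
Take minimal diagrams of two prime links, and remove a small disc about a nondegenerate crossing from each. The remaining discs are admissible. Glue them together and frame the common boundary. By Lemma~\ref{lem:frame} the result is prime, and once two of its components are chosen as the frame circles, it determines the original pair up to boundedly many choices. Hence
\[ P_mP_n\le C(m+n)^2P_{m+n+C}. \]
So for a suitable $k$, the sequence $f(n)=\log P_{n-k}$ is superadditive up to an error $2\log(m+n)+C$. The limit exists by Hammersley's extension of Fekete's lemma~\cite{Ha}. For a suitable constant, $g(n)=f(n)-2\log n-C$ satisfies $g(2n)\ge2g(n)$, so $g(n)\le n\log\lambda$. Finally $\lambda>6$ by~\cite{ST}.
\end{proof}

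\subsection{Typical links have many inequivalent discs}

Miller's theorem~\cite{Mi} concerns a $2$-connected plane graph with $m$ vertices and faces of bounded size, whose faces carry weights of total $1$, none above $2/3$. It gives a simple cycle of length $O(\sqrt m)$ with weight at most $2/3$ on each side. We need a dual form.

\begin{lemma}\label{lem:cut}
Let $G$ be a connected plane graph with $m$ vertices, all of degree at most four. Let $W$ be a set of at least two vertices. Then $G$ splits into two connected induced subgraphs, joined by at most $C\sqrt m$ edges, each containing at least $|W|/8$ vertices of $W$.
\end{lemma}

\begin{proof}
Suppose that for some vertex $v$, no component of $G-v$ contains more than half of $W$. Then cut off the component containing the most vertices of $W$, of which it has at least $(|W|-1)/4$. Otherwise there is a $2$-connected block $H$ such that, for each $v\in H$, the part of $G$ attached to $H$ at $v$ (including $v$) contains less than half of $W$. Give $v$ the weight of that part, and apply Miller's theorem to the dual of $H$.
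\end{proof}

\begin{lemma}\label{lem:few}
There is $\eta>0$ such that, for large $n$, at most $2^n$ prime links have a diagram with fewer than $\eta n$ nondegenerate crossings.
\end{lemma}

\begin{proof}
Suppose that a diagram has $m$ nondegenerate crossings. Contract each maximal connected set of degenerate crossings to a vertex, and discard the resulting loops. This gives a planar map with at most $4m$ edges. The quandle is presented by the crossing relations at the remaining crossings, together with the equality of all edges at each new vertex. With orientations and crossing data, there are at most $C^m$ such presentations. Each belongs to at most two prime links.
\end{proof}

\begin{proposition}\label{prop:discs}
Let $n$ be large. All but at most $5^n$ prime links with $c(L)\le n$ have a minimal diagram containing at least $n/(\log n)^3$ pairwise inequivalent admissible based discs, with disjoint boundaries and at most $(\log n)^{0.9}$ boundary points each.
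\end{proposition}

\begin{proof}
Put $s=(\log n)^{3/2}$. We may ignore the links with at most $s$ crossings. Let $D$ be a minimal diagram of $L$. Apply Lemma~\ref{lem:cut} repeatedly, with $W$ the set of all vertices, until every piece has at most $s$ crossings. Each final piece is connected and has at least $s/8$ crossings, so there are at most $8n/s$ of them. The pieces split along the way whose sizes lie in $[(8/7)^is,(8/7)^{i+1}s)$ are disjoint. Summing over $i$ shows that $O(n/\sqrt s)$ edges are cut.

Fix a nondegenerate crossing $x_0$, and call its piece the root. For any other piece $P$, let $\Delta_P$ be a thin neighborhood of $P$ together with all its complementary discs except the one containing $x_0$. Base it arbitrarily. These discs are nested or disjoint, and the boundary points of $\Delta_P$ lie on cut edges at $P$.

Call $P$ \emph{blank} if $\Delta_P$ is degenerate. Otherwise call it \emph{wide} if $\Delta_P$ has more than $s^{0.6}=(\log n)^{0.9}$ boundary points, and \emph{narrow} if not. There are $O(n/s^{1.1})$ wide pieces, and the discs of the narrow pieces are admissible. Suppose that those discs fall into fewer than $n/(\log n)^3$ equivalence classes. We give a short description of $L$.

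In each class choose a \emph{representative} whose disc has the fewest crossings. Rewrite the discs in order of their numbers of crossings, taking representatives first in case of a tie:
\begin{itemize}
\item If $P$ is blank, leave $\Delta_P$ unchanged and label it blank.
\item If $P$ is wide or a representative, replace each maximal smaller disc in $\Delta_P$ by its rewritten form.
\item If $P$ is any other narrow piece, replace $\Delta_P$ by the rewritten disc of its representative.
\end{itemize}
Substituting the rewritten maximal discs in $D$ gives a diagram $\widetilde D$. By induction, rewriting does not change the tangle type of a disc or increase its number of crossings. Also, every disc labelled blank remains degenerate in $L$, because equivalences are homeomorphisms of the whole pair $(S^3,L)$.

The crossings of $\widetilde D$ outside the blank discs, and their connections to each other and to those discs, are determined by the following data.
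\begin{enumerate}
\item The nesting of the discs, the kind and the representative of each piece, and the graph recording which pieces are adjacent. This graph is simple and planar, so these data take $O(\log n)$ bits per piece.
\item The pairing of the ends of cut edges. Number the ends at each piece, starting with the boundary points of its disc in their based order, and record how many of these there are. An end has at most $4s$ choices of adjacent piece and at most $4s$ choices of partner in it. This takes $O(\log s)$ bits per cut edge.
\item A full description of the root, the wide pieces and the representatives. This takes $O(s\log s)$ bits for each.
\end{enumerate}
The total number of bits is
\[ O\Bigl(\frac{n\log n}{s}+\frac{n\log s}{\sqrt s}+\frac{n\log s}{s^{0.1}}+\frac{ns\log s}{(\log n)^3}\Bigr)=o(n). \]
Orient $L$, and record also the directions of the two strands at each crossing outside the blank discs. We now have a presentation of the quandle, in which each blank disc contributes the equality of the edges entering it. So there are at most $2\cdot4^ne^{o(n)}$ possibilities for $L$.
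\end{proof}

\subsection{Patterns in prime link types}

Fix a prime link $J$ with $m$ components, a minimal diagram $D_J$, and a nondegenerate crossing $x$. Orient $J$. Close to $x$, draw an unknot $Q$ without self-crossings which encircles the two edges entering $x$. It has four crossings with $J$, and the absolute values of its linking numbers with the components of $J$ sum to two.

Remove from $S^2$ a small disc about a point of $Q$, and double the resulting strand. This gives a two-string tangle diagram with $c(J)+8$ crossings, whose closed components form $J$. Now draw $w+2$ concentric circles in an annulus, and insert this tangle in two adjacent ones. The result is a link $\Pi_w$ in a solid torus. We call the circles its \emph{rings}. The two which pass through $J$ are the \emph{carriers}, and the other $w$ are \emph{plain}. The copy of $J$ lies in a ball which meets no other component except the carriers.

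A \emph{slot} of a link $L$ is a set of components consisting of two parts:
\begin{itemize}
\item the intersection of $L$ with a solid torus $V$ such that $(V,V\cap L)$ is homeomorphic to $\Pi_w$, and the rings do not link one another;
\item two components outside $V$, the \emph{hosts}, which both link the rings.
\end{itemize}
The torus $\partial V$ is incompressible, since a meridian disc of $V$ meets every ring and a compressing disc outside $V$ meets both hosts. Let $\nu(L)$ be the largest number of slots of $L$ no two of which share a component.

\begin{lemma}\label{lem:prime}
Let $X$ be a prime link, and let $R$ be an unknot in its complement which links two components of $X$. Then $X\cup R$ is prime. So is the link obtained by replacing $R$ with $\Pi_w$, using the zero framing, for any $w\ge0$.
\end{lemma}

\begin{proof}
A sphere meeting $X\cup R$ in at most two points bounds a ball which is trivial for $X$. By linking numbers this ball does not contain $R$. If it meets $R$, then it misses $X$ and contains one arc of an unknot. So $X\cup R$ is prime, and by repetition so is the union $X'$ of $X$ with all the rings of $\Pi_w$.

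Next we show that $Q$ lies in no ball $B$ which is trivial for $J$. Suppose it does. Let $E$ be the small disc bounded by $Q$, which $J$ pierces twice in the same direction. Choose $B$ so that $\partial B\cap E$ has as few curves as possible. A curve on $\partial B$ has total linking number $0$ or $\pm1$ with $J$, so it encloses at most one puncture of $E$. An innermost such curve bounds a disc in $E$.

If this disc lies in $B$, it cuts off a smaller trivial ball containing $Q$. If it lies outside, it cuts the complement of $B$ into two balls. One of them is trivial because $J$ is prime, and we may add it to $B$. Either move reduces the intersection. Hence $E\subset B$, and the two edges entering $x$ represent the same element of the quandle. This contradicts the choice of $x$.

The carriers are parallel copies of $Q$. The argument of the first paragraph now shows that their union $J'$ with $J$ is prime. Finally, let a sphere meet the whole link in at most two points, and let $B$ be its side which is trivial for $X'$. The other side contains a whole carrier, so it is not trivial for $J'$. Therefore $B$ is trivial for $J'$, and hence for the whole link.
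\end{proof}

We now choose $w$ in terms of a large parameter $N$, which will eventually be fixed. Put
\[ w=\Bigl\lceil \tfrac1{20}\log_\lambda N\Bigr\rceil,\qquad Z_n=\sum_{L\text{ prime},\ c(L)\le n}e^{-\nu(L)},\qquad \theta=\frac{\eta}{16}. \]

\begin{lemma}\label{lem:scale}
If $N$ is large and $\theta N\le n\le N$, then $Z_n\le\lambda^n\exp(-\tfrac12N^{0.79})$.
\end{lemma}

\begin{proof}
Put $j=\lceil N^{0.79}\rceil$. The links with $\nu(L)\ge j$ contribute at most $e^{-j}P_n$. The exceptions to Proposition~\ref{prop:discs} contribute at most $5^n$. Let $b$ be the number of remaining links. By Proposition~\ref{prop:growth} it suffices to show that $b\le\lambda^ne^{-j}$.

For each remaining $L$, fix a diagram and $M=\lceil n/(\log n)^3\rceil$ discs as in Proposition~\ref{prop:discs}. Select $j$ of them and form $L^\sharp$. For each frame, draw a small unknot encircling its two circles between consecutive markers, and replace that unknot by $\Pi_w$. This creates $j$ new slots whose hosts are the frame circles. The resulting link $L'$ is prime by Lemmas~\ref{lem:frame} and~\ref{lem:prime}, and
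\[ c(L')\le n+j\bigl(4w+o(\log N)\bigr). \]
We claim that any given $L'$ arises from at most $N^{o(j)}$ pairs consisting of a link and a selection.

Fix a largest family $\mathcal F$ of disjoint slots in $L'$. At most $O(j\log N)$ of them contain a new component or a component passing through a marker. Each of the others is a slot of $L^\sharp$. By Lemma~\ref{lem:frame}(3) its solid torus can be moved off the markers, so it is a slot of $L$. Since $\nu(L)<j$, we get $|\mathcal F|=O(j\log N)$.

Let $O$ be a new slot, with hosts $F,F'$. As a sublink $O$ is nonsplit, and no component of $O$ links a component outside it. Some $O'\in\mathcal F$ shares a component with $O$. Consider the graph whose vertices are the components of $L'$ and whose edges are the linking pairs. The rings and hosts of $O'$ are connected in this graph, so either all of them belong to $O$ or none does.

If none does, the ball containing the copy of $J$ in $O'$ meets $O$, and its boundary misses $O$. It then contains $O$, which is impossible because $O$ has more than $m$ components. So all of them belong to $O$. As $w>m$ for large $N$, they lie in the same connected part of the graph as $F$ and $F'$. That part has at most $w+m+4$ vertices.

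We can therefore find all the pairs of frame circles by choosing $j$ members of $\mathcal F$ and two vertices near each. There are $(\log N)^{O(j)}$ ways to do this. Delete all components which link a frame circle. What remains is the split union of $L^\sharp$ and $j$ copies of $J$, so we recover $L^\sharp$.

By Lemma~\ref{lem:frame}(2), a further $\exp(Cj(\log N)^{0.9})$ choices determine $L$ and the equivalence classes of the selected discs. The discs on our list are inequivalent, so these classes determine the selection. This proves the claim.

Since $\lambda^{4w}=O(N^{0.2})$, Proposition~\ref{prop:growth} gives
\[ b\binom Mj\le\lambda^nN^{(0.2+o(1))j}. \]
But $\binom Mj\ge(M/j)^j=N^{(0.21-o(1))j}$. Hence $b\le\lambda^ne^{-j}$.
\end{proof}

This bound at a single scale is enough to lower the exponential growth rate.

\begin{proposition}\label{prop:linear}
If $N$ is large, then $\limsup_{n\to\infty}Z_n^{1/n}\le\lambda\exp(-N^{-0.22})$.
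\end{proposition}

\begin{proof}
Let $c(L)\le n$, and suppose that a minimal diagram of $L$ has at least $\eta n$ nondegenerate crossings. By Lemma~\ref{lem:few} this excludes at most $2^n$ links. Apply Lemma~\ref{lem:cut} with $W$ the set of these crossings. We get a circle meeting the diagram in $\beta\le C\sqrt n$ points, whose two sides are admissible discs with at least $\eta n/8$ crossings each.

Close each side with crossingless arcs and frame the circle. By Lemma~\ref{lem:frame} this gives prime links $L_1$ and $L_2$, which together determine $L$ up to $e^{C\sqrt n}$ choices.

At most $\beta+2$ components of $L_i$ pass through markers. A slot avoiding them consists of closed components of the disc. By Lemma~\ref{lem:frame}(3) its solid torus can be moved into the corresponding ball, so it is a slot of $L$. Hence
\[ \nu(L_1)+\nu(L_2)\le\nu(L)+2\beta+4. \]
Summing over $L$, we find that for every large $n$ there are $n_1,n_2\in[\theta n,(1-\theta)n]$ with
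\begin{equation}\label{eq:split}
 n\le n_1+n_2\le n+C\sqrt n,\qquad Z_n\le2^n+e^{C\sqrt n}Z_{n_1}Z_{n_2}.
\end{equation}
The constants here do not depend on $N$.

Put $\lambda_1=\lambda\exp(-N^{-0.22})$, which exceeds $5$ for large $N$. Call $n$ \emph{rich} if $Z_n\ge\lambda_1^ne^{-K\sqrt n}$, where $K$ is a constant. We have $\sqrt{n_1}+\sqrt{n_2}\ge(1+\delta)\sqrt n$, with $\delta>0$ depending only on $\theta$. So \eqref{eq:split} gives absolute constants $K$ and $n_0$ such that, whenever $n\ge n_0$ is rich, $n_1$ or $n_2$ is rich.

If the proposition failed, there would be arbitrarily large rich integers. Descending from one of them, we would reach a rich $n$ in $[\theta N,N]$. It would satisfy $Z_n\ge\lambda^n\exp(-N^{0.78}-K\sqrt N)$, contrary to Lemma~\ref{lem:scale}.
\end{proof}

\subsection{Patterns in minimal diagrams}

So far the slots are present only topologically. Call a slot \emph{displayed} in a diagram if one of its plain rings takes part in exactly four crossings. That ring then has two crossings with each host and no others.

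\begin{proposition}\label{prop:display}
For a suitable fixed $N$ there are $\varepsilon>0$ and $\lambda_0<\lambda$ such that, for all but $O(\lambda_0^n)$ prime links with $c(L)\le n$, every minimal diagram displays at least $\varepsilon n$ disjoint slots.
\end{proposition}

\begin{proof}
The number of links with $c(L)\le n$ and $\nu(L)\le N^{-0.23}n$ is at most $\exp(N^{-0.23}n)Z_n$. By Proposition~\ref{prop:linear} its growth rate is less than $\lambda$.

Now put $j=\lceil N^{-0.24}n\rceil$. Suppose that a diagram of $L$ with at most $n$ crossings has $j$ disjoint slots, none displayed. Delete $w-2$ plain rings from each, and call the resulting link $X$.

Each deleted ring has at least four crossings with its hosts, which are not deleted. It also has a self-crossing or at least two further crossings with other components. Charge a crossing between two deleted rings half to each. Then each deleted ring is charged at least five, so $c(X)\le n-5(w-2)j$.

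The link $X$ is prime. Indeed, a sphere meeting $X$ in at most two points misses one of the two remaining plain rings in each slot. We recover $L$ by adding parallel copies of those rings, close enough to miss the sphere. One side of the sphere is trivial for $L$, and hence for $X$.

Since $L$ is determined by $X$ and a choice of $j$ components, the number of such $L$ is at most
\[ \binom njP_{n-5(w-2)j}\le Cn^2\lambda^n\bigl(e\lambda^{10}N^{0.24-0.25}\bigr)^j\le Cn^2\lambda^n2^{-j} \]
for large $N$. This too has growth rate less than $\lambda$. The proposition follows with $\varepsilon=N^{-0.23}-N^{-0.24}$.
\end{proof}

To compare these exceptions with the links having exactly $n$ crossings, we need one more estimate.

\begin{lemma}\label{lem:exact}
We have $p_n^{1/n}\to\lambda$.
\end{lemma}

\begin{proof}
Take $J$ to be a trefoil, and fix a small $\delta>0$. By Propositions~\ref{prop:growth} and~\ref{prop:display}, for large $n$ at least $P_{n-54}/2$ prime links $L$ satisfy $(1-\delta)n<c(L)\le n-54$ and have a minimal diagram with a displayed slot. Let $R$ be its ring with four crossings.

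Write $n-c(L)=4a+19b$ with $a,b\ge0$. Alongside $R$ draw $a$ parallel copies, each costing four crossings, and $b$ copies of $\Pi_0$, each costing $8+8+3=19$. The new link is prime by Lemma~\ref{lem:prime}.

In any diagram of it, linking numbers and the three crossings of each trefoil show that deleting the added components removes at least $4a+19b$ crossings. So its crossing number is exactly $n$. We recover $L$ by deleting at most $\delta n$ components. Hence
\[ p_n\sum_{i\le\delta n}\binom ni\ge \tfrac12P_{n-54}. \]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sublink}]
By Proposition~\ref{prop:display} and Lemma~\ref{lem:exact}, we may assume that every minimal diagram $D$ of $L$ displays at least $\varepsilon n$ disjoint slots. In each, keep the hosts and a plain ring $R_i$ with four crossings, and delete the other components. For each slot this removes at least
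\begin{itemize}
\item $4(w+1)$ crossings between the deleted rings and the hosts,
\item $8$ crossings between the carriers and the copy of $J$, and
\item $c(J)$ crossings within the copy of $J$.
\end{itemize}
The first two counts follow from linking numbers. No crossing is counted for two slots.

Each $R_i$ is a core of the solid torus of its slot. Shrinking these solid tori one at a time, we see that $L$ is recovered by replacing every $R_i$ with $\Pi_w$ in a thin neighborhood. In the diagram $R_i$ is a simple closed curve, so its blackboard framing is zero, and we may draw $\Pi_w$ in an annulus about it. Either direction along $R_i$ can be realized by an orientation-preserving embedding of the annulus in $S^2$.

This gives a diagram $D'$ of $L$. Each replacement adds exactly $4(w+1)+8+c(J)$ crossings. Since $D$ is minimal, so is $D'$, and the deleted components take part in no crossings of $D$ beyond those counted above. In particular, each copy of $J$ is drawn in $D$ with exactly $c(J)$ crossings and is crossed exactly eight times.
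\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
For (a), let $D_J$ be the given minimal diagram. A nondegenerate crossing $x$ lies outside one of the two copies. Build $\Pi_w$ from $D_J$ and $x$, so that its diagram contains that copy. The minimal diagram $D'$ of the preceding proof then contains $\varepsilon n$ disjoint copies.

For (b), let $J$ be the given link, and let $D$ be a minimal diagram satisfying the conclusion of Theorem~\ref{thm:sublink}. Each of its $\varepsilon n$ minimal diagrams of $J$ contains nine disjoint copies of members of $\mathcal T$. At least one copy $T$ contains none of the eight crossings with other components. Since $D$ is connected, no other component lies in a face enclosed by $T$. Since $T$ is connected, a thin neighborhood of $T$ together with those faces is a disc. This disc is a copy of the pattern in $D$, and the discs obtained from different sublinks are disjoint.
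\end{proof}

\subsection{Subknots, and the rarity of knots}

Millett and Jablan conjectured that almost every minimal prime knot diagram contains a trefoil as a subknot and as a slipknot~\cite{Mil}. Chapman~\cite{Ch} proved this for alternating knots. For each alternating knot $K$ he constructs an alternating tangle $S_K$ which introduces $K$ in both ways. His Theorem~3 shows that almost every prime alternating knot has linearly many copies of $S_K$, or of its reflections, in every minimal diagram.

\begin{corollary}
Let $K$ be a prime knot. For all but exponentially few prime links with $n$ crossings, every minimal diagram contains linearly many subknots of type $K$. If $K$ is alternating, every minimal diagram also contains linearly many slipknots of type $K$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:sublink} with $J=K$, and remove a short piece of an edge from each component so obtained. This gives the subknots. Chapman's theorem supplies a prime knot satisfying the hypothesis of Theorem~\ref{thm:pattern}(b) for $S_K$ and its reflections. This gives the slipknots.
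\end{proof}

The same argument applies to every tangle covered by Chapman's pattern theorem. Thus each of those tangles is unavoidable for almost all prime links, although almost none of these links is alternating. Theorem~\ref{thm:sublink} also gives a general scarcity statement at once.

\begin{corollary}
For any prime link $J$, the prime links which do not contain $J$ as a sublink are exponentially rare. All but exponentially few prime links with $n$ crossings have at least $\varepsilon n$ components, for an absolute $\varepsilon>0$. In particular, if $k_n$ is the number of prime knots with $n$ crossings, then $\limsup k_n^{1/n}<\lambda$.
\end{corollary}

This behavior is not yet visible in the tables. Of the $115{,}702$ prime links with at least two components and at most $14$ crossings, $74{,}397$ have exactly two components~\cite{Ki}.

\section{Conclusion}

For prime links, the flyping theorem can be dispensed with in both of its roles. Frames distinguish the links produced by different insertions, and bundles of rings force parts of every minimal diagram to take a known form. The resulting theorem reduces the question of what a typical minimal diagram contains to the question of what a single one can contain.

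For knots, the missing ingredient is a substitute for deleting a component: an operation with a known effect on the knot type which saves a known number of crossings in any diagram. Finding one appears closely related to the behavior of crossing number under connected sum. We also do not know whether the frequency of a given pattern converges, or whether Theorem~\ref{thm:pattern} holds within the class of hyperbolic links.

\begin{thebibliography}{99}

\bibitem{BM} Y. Belousov and A. Malyutin, \emph{Hyperbolic knots are not generic}, arXiv:1908.06187.

\bibitem{BMP} M. Boileau, S. Maillot and J. Porti, \emph{Three-dimensional orbifolds and their geometric structures}, Panoramas et Synth\`eses 15, Soc. Math. France, 2003.

\bibitem{BS} F. Bonahon and L. Siebenmann, \emph{The characteristic toric splitting of irreducible compact 3-orbifolds}, Math. Ann. 278 (1987), 441--479.

\bibitem{Ch} H. Chapman, \emph{On the structure and scarcity of alternating knots}, arXiv preprint, 2018.

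\bibitem{FR} R. Fenn and C. Rourke, \emph{Racks and links in codimension two}, J. Knot Theory Ramifications 1 (1992), 343--406.

\bibitem{Ha} J. M. Hammersley, \emph{Generalization of the fundamental theorem on subadditive functions}, Proc. Cambridge Philos. Soc. 58 (1962), 235--238.

\bibitem{Jo} D. Joyce, \emph{A classifying invariant of knots, the knot quandle}, J. Pure Appl. Algebra 23 (1982), 37--65.

\bibitem{Ke} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. 4 (1963), 960--969.

\bibitem{Ki} K. Kishimoto, \emph{A new table of prime non-split links and their geometric classification}, arXiv:2612.16549.

\bibitem{Ma} A. Malyutin, \emph{Hyperbolic links are not generic}, arXiv:1907.04458.

\bibitem{Mat} S. Matveev, \emph{Distributive groupoids in knot theory}, Mat. Sb. 119 (1982), 78--88.

\bibitem{MT} W. Menasco and M. Thistlethwaite, \emph{The classification of alternating links}, Ann. of Math. 138 (1993), 113--171.

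\bibitem{dMSS} A. de Mesmay, M. Schaefer and E. Sedgwick, \emph{Link crossing number is NP-hard}, arXiv:1908.04073.

\bibitem{Mi} G. L. Miller, \emph{Finding small simple cycle separators for 2-connected planar graphs}, J. Comput. System Sci. 32 (1986), 265--279.

\bibitem{Mil} K. Millett, \emph{Knots in knots: a study of classical knot diagrams}, J. Knot Theory Ramifications 25 (2016).

\bibitem{ST} C. Sundberg and M. Thistlethwaite, \emph{The rate of growth of the number of prime alternating links and tangles}, Pacific J. Math. 182 (1998), 329--358.

\bibitem{Th} M. Thistlethwaite, \emph{On the structure and scarcity of alternating links and tangles}, J. Knot Theory Ramifications 7 (1998), 981--1004.

\bibitem{Tu} W. T. Tutte, \emph{A census of planar maps}, Canad. J. Math. 15 (1963), 249--271.

\bibitem{ZL} J. Ziv and A. Lempel, \emph{Compression of individual sequences via variable-rate coding}, IEEE Trans. Inform. Theory 24 (1978), 530--536.

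\end{thebibliography}

\end{document}
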